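\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ftow}{\dim_{\mathrm{ftow}}}
\newcommand{\ddiag}{\dim_{\mathrm{diag}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Diagonal and Fine Tower Dimensions]{Diagonal and Fine Tower Dimensions: Equality for Integer Actions and Separation in Higher Rank}
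\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every free $\Z$-action on a compact Hausdorff space $X$, we prove that diagonal dimension and fine tower dimension both equal $\dim(X)+1$. This answers two questions of Li and Wang. We then show that the two invariants differ in general: for each $n\ge 8$ there is a free minimal $\Z^n$-action with fine tower dimension $7n+14$ and diagonal dimension $7n+15$. The obstruction lies in the torsion term of the K\"unneth formula.
\end{abstract}

\maketitle

\section{Introduction}

Let a countable group $G$ act on a nonempty compact Hausdorff space $X$. Kerr's fine tower dimension \cite{Kerr} counts the castles needed to cover $X$ by long towers with small levels. The diagonal dimension of Li, Liao, and Winter \cite{LLW} counts the order zero maps needed to approximate the inclusion $C(X)\subseteq C(X)\rtimes_{\mathrm r}G$; we denote it by $\ddiag(X,G)$. By \cite[Proposition~4.11]{Kerr} and \cite[Theorem~5.4]{LLW},
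\begin{equation}\label{eq:known}
\dim(X)\le \ftow(X,G)\le\ddiag(X,G),
\end{equation}
and the last two terms agree if $\dim(X)=0$.

\begin{quest}\label{q:main}
Is $\ftow(X,G)=\ddiag(X,G)$ for every action?
\end{quest}

Li and Wang \cite[Question~1.1]{LW} asked for which free $\Z$-actions the equality holds. They proved that both sides equal two for the product of a minimal circle homeomorphism with a zero-dimensional system \cite[Theorems~3.6 and~4.2]{LW}. For other $\Z$-actions, the upper bound of \cite[Theorem~5.4]{LLW} is never smaller than $2\dim(X)+1$. Our first result computes both invariants for all of them.

\begin{thmx}[see Theorem~\ref{thm:Z}]\label{thm:A}
For every free $\Z$-action on a nonempty compact Hausdorff space $X$,
\[
\ftow(X,\Z)=\ddiag(X,\Z)=\dim(X)+1 .
\]
\end{thmx}

The lower bound holds for every group that is not locally finite (Proposition~\ref{prop:lower}). For the upper bound, we first express diagonal dimension in terms of partitions of unity whose members are products of a function on the base of a tower and a slowly varying weight on its shape (Proposition~\ref{prop:char}). Gutman's marker theorem \cite{Gutman} and a general position argument then produce such partitions. In particular, Denjoy homeomorphisms are covered, which settles \cite[Question~1.2]{LW}.

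\begin{corx}
If $\Z$ acts on $\mathbb T$ by an orientation-preserving homeomorphism with irrational rotation number, then $\ftow(\mathbb T,\Z)=\ddiag(\mathbb T,\Z)=2$.
\end{corx}

Our main result answers Question~\ref{q:main} in the negative, even for minimal actions of free abelian groups.

\begin{thmx}[see Theorem~\ref{thm:gap}]\label{thm:C}
For every $n\ge 8$ there is a free minimal action of $\Z^n$ on a finite-dimensional compact metrizable space $X$ such that
\[
\ftow(X,\Z^n)=7n+14\quad\text{and}\quad\ddiag(X,\Z^n)=7n+15 .
\]
\end{thmx}

Along a family of orbits, towers look like rectangles in a product space, and a diagonal approximation looks like a partition of unity by product functions. We show that the top cohomology of the nerve of such a partition pulls back to sums of cross products (Lemma~\ref{lem:top}). Covers by rectangles are not subject to this restriction: the six-vertex projective plane gives one that carries a Tor class. A Toeplitz construction forces this class to be carried by every sufficiently fine family of towers. To obtain matching upper bounds we use two tools from combinatorial topology, the chromatic subdivision \cite{HS,Kozlov} and the connectivity of deleted products \cite{BSS}.

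Our methods leave the following open.

\begin{quest}
Do the two dimensions agree for $\Z^n$-actions with $2\le n\le 7$? Can they differ by more than one for some action?
\end{quest}

Section~\ref{sec:prelim} contains the definitions and the description of diagonal dimension by partitions of unity. Theorem~\ref{thm:A} is proved in Section~\ref{sec:Z}. Section~\ref{sec:rect} develops the topological ingredients of Theorem~\ref{thm:C}, which is proved in Section~\ref{sec:gap}.

\section{Preliminaries}\label{sec:prelim}

In this section $G$ is a countable group acting on a nonempty compact Hausdorff space $X$. We write $(s\cdot f)(z)=f(s^{-1}z)$, and $u_s$ for the canonical unitaries of the crossed product.

\subsection{Fine tower dimension and diagonal dimension}

A \emph{tower} $(V,S)$ consists of a \emph{base} $V\subseteq X$ and a finite \emph{shape} $S\subseteq G$ for which the \emph{levels} $sV$, $s\in S$, are disjoint. Its \emph{columns} are the sets $Sz$, $z\in V$. It is open if $V$ is. Towers whose levels are all disjoint form a \emph{castle}. For finite $E\subseteq G$, the \emph{$E$-interior} of $S$ is $\{s\in S:Es\subseteq S\}$. A family of towers is \emph{$E$-Lebesgue} if the levels indexed by the $E$-interiors cover $X$.

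\begin{defi}[\cite{Kerr,LLW}]
We have $\ftow(X,G)\le d$ if, for each finite $E\subseteq G$ and each open cover $\cU$, some finite $E$-Lebesgue family of open towers has levels refining $\cU$ and splits into $d+1$ castles, called \emph{colors}.
\end{defi}

\begin{defi}[{\cite[Definition~2.1]{LLW}}]
We have $\ddiag(X,G)\le d$ if the identity of $C(X)\rtimes_{\mathrm r}G$ is a point-norm limit of compositions $\varphi\psi$ of completely positive maps through finite-dimensional algebras $F=F^{(0)}\oplus\dots\oplus F^{(d)}$, each with a maximal abelian subalgebra $D_F$, where
\begin{enumerate}[label=(\roman*)]
\item $\psi$ is contractive and $\psi(C(X))\subseteq D_F$;
\item $\varphi$ is contractive and of order zero on each $F^{(i)}$, and takes matrix units with respect to $D_F$ to normalizers of $C(X)$.
\end{enumerate}
\end{defi}

Both dimensions are infinite unless the action is free \cite[Remarks~5.3]{LLW}.

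\subsection{Product partitions of unity}

\begin{defi}
An \emph{$(E,\cU,\eps)$-product partition with $d+1$ colors} consists of finitely many open towers $(V_i,S_i)$, which split into $d+1$ castles and have levels refining $\cU$, continuous functions $f_i\colon X\to[0,1]$ vanishing off $V_i$, and functions $w_i\colon G\to[0,1]$ vanishing off $S_i$, such that
\[
|w_i(gs)-w_i(s)|\le\eps\quad(g\in E,\ s\in G)\quad\text{and}\quad
\Bigl\|1-\sum_{i,s}w_i(s)\,s\cdot f_i\Bigr\|\le\eps .
\]
\end{defi}

In the next proposition, sufficiency is the construction of \cite[Section~3.2]{LW}; compare \cite[Theorem~6.2]{Kerr}. Necessity refines the extraction of towers in \cite[Theorem~5.4]{LLW} by keeping track of the weights.

\begin{prop}\label{prop:char}
A free action satisfies $\ddiag(X,G)\le d$ if and only if it has $(E,\cU,\eps)$-product partitions with $d+1$ colors for all $E$, $\cU$, and $\eps>0$.
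\end{prop}

\begin{proof}
For each orbit $O$, represent the crossed product on $\ell^2(O)$ by $a\delta_z=a(z)\delta_z$ and $u_g\delta_z=\delta_{gz}$. Put $v[z',z]=\langle v\delta_z,\delta_{z'}\rangle$. The functions $z\mapsto v[gz,z]$ are continuous.

Given a product partition, pick $z_i\in V_i$ and let $F=\bigoplus_iM_{S_i}$. On the $i$-th block put
\[
\psi(v)_{s,t}=\sqrt{w_i(s)w_i(t)}\,v[sz_i,tz_i],\qquad \varphi(e_{s,t})=u_sf_iu_t^* .
\]
These maps satisfy (i) and (ii), with one summand $F^{(c)}$ for each castle. For $a\in C(X)$ and $g\in E$,
\[
\varphi\psi(au_g)=\sum_{i,s}\sqrt{w_i(s)w_i(g^{-1}s)}\,a(sz_i)\,(s\cdot f_i)\,u_g .
\]
At most $d+1$ coefficients are nonzero at any point. If $\|a\|\le1$ and $a$ oscillates by at most $\eps$ on the members of $\cU$, the sum is therefore within $(d+1)(\sqrt\eps+\eps)+\eps$ of $au_g$. As $\|\varphi\psi\|\le d+1$, this proves sufficiency.

Conversely, assume that $E$ is symmetric and $\eps<1$. Choose a finite set $\mathfrak F\subseteq C(X,[0,1])$ and $0<\eta<\eps/(4d+4)$ such that every set on which all $a\in\mathfrak F$ oscillate by at most $\eta$ lies in a member of $\cU$. Take $\varphi\psi$ within $\eps'=\eta^4/16$ of the identity on $1$, $u_g$, $a$, and $a^2$, for $g\in E$ and $a\in\mathfrak F$.

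Fix a matrix block of $F$, and put $v_{kl}=\varphi(e_{kl})$ and $h_k=v_{kk}$. Since $h_k$ is a positive normalizer, it lies in $C(X)$. The structure of order zero maps \cite{WZ} gives
\[
v_{kl}^*v_{kl}=h_l^2,\qquad h_kv_{kl}=v_{kl}h_l=v_{k1}v_{1l}.
\]
A normalizer conjugates the projection onto $\delta_z$ to a diagonal operator, so it maps $\delta_z$ to a multiple of a basis vector. Hence there are locally constant maps $g_k\colon\{h_1>0\}\to G$ such that $z\mapsto g_k(z)z$ is a bijection onto $\{h_k>0\}$, $h_k(g_k(z)z)=h_1(z)$, and $v_{kl}$ maps $\delta_{g_l(z)z}$ to $\delta_{g_k(z)z}$ times a scalar of modulus $h_1(z)$.

Partition $\{h_1>0\}$ into the open sets $V$ on which $(g_k)_k$ takes a given value. Each gives a tower $(V,S)$ with $S=\{g_k\}_k$, a continuous function $f=h_11_V$, and a weight $w$, defined by $w(g_k)=\psi(1)_{kk}$ and $w=0$ off $S$. The towers coming from one $F^{(c)}$ form a castle, and $\varphi\psi(1)=\sum w(s)\,s\cdot f$.

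Fix $z\in X$ and $g\in E$, and let the following sums run over the levels $sV$ containing $z$. Since $|\psi(u_g)_{kl}|^2\le\psi(1)_{kk}\psi(1)_{ll}$,
\[
1-\eps'\le|\varphi\psi(u_g)[gz,z]|\le\sum f(s^{-1}z)\sqrt{w(s)w(gs)} .
\]
The sums $\sum f(s^{-1}z)w(s)$ and $\sum f(s^{-1}z)w(gs)$ are at most $\|\varphi\psi(1)\|\le1+\eps'$. Thus $\sum f(s^{-1}z)\bigl(\sqrt{w(s)}-\sqrt{w(gs)}\bigr)^2\le4\eps'$. On a tower with $\|f\|>\eta$ we get $|w(gs)-w(s)|\le4\sqrt{\eps'/\eta}\le\eps$ for $s\in S$, and by symmetry of $E$ for all $s$.

For $a\in\mathfrak F$ put $a_z=(a-a(z))^2$, so that $\varphi\psi(a_z)(z)\le4\eps'$. Suppose that $h_k(z)$, $h_k(z')$, and $\psi(1)_{kk}$ exceed $\eta$. Then $\psi(a_z)_{kk}$ and $\psi(a_{z'})_{kk}$ are at most $4\eps'/\eta$. Applying $\psi(\cdot)_{kk}$ to $(a(z)-a(z'))^2\le2a_z+2a_{z'}$ gives $|a(z)-a(z')|\le\eta$.

Finally replace $f$ and $w$ by $(f-\eta)_+$ and $(w-\eta)_+$, and $V$ and $S$ by the sets where these are positive. By compactness only finitely many towers remain. Their levels refine $\cU$, and the sum has changed by at most $2(d+1)\eta$.
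\end{proof}

\section{Diagonal and fine tower dimensions of integer actions}\label{sec:Z}

\subsection{A general lower bound}

\begin{prop}\label{prop:lower}
If $G$ is not locally finite, then $\ftow(X,G)\ge\dim(X)+1$.
\end{prop}

\begin{proof}
Let $d=\ftow(X,G)<\infty$, and let $E$ be a finite symmetric set generating an infinite subgroup. Given $\cU$, take an $E$-Lebesgue family $(V_i,S_i)$ with $d+1$ colors whose levels refine $\cU$. Choose continuous $f_i\colon X\to[0,1]$ vanishing off $V_i$ such that the sets $\{s\cdot f_i=1\}$, with $s$ in the $E$-interior of $S_i$, cover $X$. Normalizing the functions $s\cdot f_i$, $s\in S_i$, gives a map $\mu$ to the nerve of the levels, which has dimension at most $d$.

Consider a $d$-simplex $\{s_0V_{i_0},\dots,s_dV_{i_d}\}$. The set of $g$ with $gs_l\in S_{i_l}$ for all $l$ is finite and nonempty, so it is not $E$-invariant. It therefore contains some $g$ for which one index, say $gs_0$, is not $E$-interior. If $z$ lies in all the $s_lV_{i_l}$, then $gz$ lies in the $d+1$ levels $gs_lV_{i_l}$ and in no others. Hence $(s_l\cdot f_{i_l})(z)=1$ for some $l\ne0$.

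This excludes $d=0$, and shows that the zeroth coordinate of $\mu(z)$ is at most $1/2$. So $\mu$ omits an interior point of each $d$-simplex. Projecting radially from these points and pulling back open stars, we refine $\cU$ by an open cover of multiplicity at most $d$.
\end{proof}

\subsection{Product partitions for integer actions}

\begin{thm}\label{thm:Z}
If $\tau$ generates a free $\Z$-action on a nonempty compact Hausdorff space $X$, then $\ftow(X,\Z)=\ddiag(X,\Z)=\dim(X)+1$.
\end{thm}

We start from an almost invariant partition of unity with two members, as in the theory of dynamic asymptotic dimension \cite{GWY}. The results from dimension theory that we use are in \cite[Chapters~1 and~3]{Engelking}.

\begin{proof}
Let $m=\dim(X)$, which we may take to be finite. By \eqref{eq:known} and Propositions~\ref{prop:char} and~\ref{prop:lower}, it suffices to construct $(\{1\},\cU,4\eps)$-product partitions with $m+2$ colors.

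By Marde\v si\'c's factorization theorem, each separable subalgebra of $C(X)$ lies in a separable unital one whose spectrum has dimension at most $m$. Apply this alternately with passage to the invariant subalgebra generated, starting from functions that witness freeness and a partition of unity subordinate to $\cU$. The limit is a free metrizable factor of dimension at most $m$ over which $\cU$ has a refinement. Product partitions pull back along factor maps, so we may assume that $X$ is metrizable.

\medskip
\noindent\textbf{Two sets with bounded runs.}
Fix an integer $\ell\ge1/\eps$. By \cite[Theorem~6.1]{Gutman}, there is an open set $O$, disjoint from $\tau^sO$ for $0<s\le2\ell$, finitely many translates of which cover $X$. The same translates of some compact $O'\subseteq O$ cover $X$. Choose $\phi\colon X\to[0,1]$ continuous, supported in $O$, and equal to $1$ near $O'$. Put
\[
g_0(z)=\max_{s\in\Z}\,(1-|s|/\ell)_+\,\phi(\tau^sz),\qquad g_1=1-g_0 .
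\]
Then $\|g_b\circ\tau-g_b\|\le\eps$ for $b=0,1$. We may assume that $g_b$ oscillates by less than $\eps$ on the members of $\cU$.

For some $N$, the closed support $K_b$ of $g_b$ contains no $N$ consecutive points of an orbit. Call a maximal orbit segment in $K_b$ a \emph{run}, and a union of runs \emph{saturated}. The saturation $\operatorname{sat}_b$ of a closed subset of $K_b$ is closed. Hence the space of runs is compact Hausdorff, and compact saturated sets have arbitrarily small saturated open neighborhoods in $K_b$.

\medskip
\noindent\textbf{Castles over zero-dimensional strata.}
There are invariant sets $\emptyset=Z_{-1}\subseteq Z_0\subseteq\dots\subseteq Z_m=X$ with $\dim(Z_k)\le k$ and $\dim(Z_k\setminus Z_{k-1})\le0$. Indeed, choose a countable invariant base of $Z_k$ whose members have boundaries of dimension less than $k$, let $Z_{k-1}$ be the union of these boundaries, and apply the sum theorem.

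Fix $b$ and $k$. The separation theorem for zero-dimensional subspaces gives open sets $W\supseteq K_b$ and $U_1,\dots,U_r$, all with boundaries missing $Z_k\setminus Z_{k-1}$, such that $\overline W$ contains no $N$ consecutive points and the $U_i$ form a cover refining $\cU$. For each word $(i_0,\dots,i_{q-1})$ with $1\le q<N$, take the tower with shape $\{0,\dots,q-1\}$ and base
\[
\Bigl\{z:\ \tau^{-1}z,\tau^qz\notin\overline W,\ \ \tau^sz\in (W\cap U_{i_s})\setminus\bigcup_{i<i_s}\overline{U_i}\ \text{ for }0\le s<q\Bigr\}.
\]
These towers form an open castle with levels refining $\cU$. The union $C_{b,k}$ of its levels contains $K_b\cap(Z_k\setminus Z_{k-1})$, and $C_{b,k}\cap K_b$ is saturated.

\medskip
\noindent\textbf{Sharing colors.}
Define $R_{b,m}=K_b$ and
\begin{align*}
R_{0,k-1}&=R_{0,k}\setminus C_{0,k},\\
R_{1,k-1}&=(R_{1,k}\setminus C_{1,k})\cup\operatorname{sat}_1(R_{0,k-1}\cap K_1).
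\end{align*}
By descending induction, $R_{b,k}$ is compact, saturated, and contained in $Z_k$. In particular $R_{b,-1}=\emptyset$. We claim that there are saturated sets $O_{b,k}\subseteq C_{b,k}\cap K_b$, open in $K_b$, with
\[
R_{b,k}\subseteq\bigcup_{l\le k}O_{b,l}\quad\text{and}\quad O_{0,c-1}\cap O_{1,c}=\emptyset .
\]
Here $O_{0,-1}=O_{1,m+1}=\emptyset$. We choose the pairs $(O_{0,c-1},O_{1,c})$ in the order $c=0,\dots,m+1$. The set that $O_{b,k}$ has to cover is $R_{b,k}\setminus\bigcup_{l<k}O_{b,l}$. It is compact, saturated, and disjoint from $R_{b,k-1}$, so it lies in $C_{b,k}$. For $(b,k)=(1,c)$ it misses $R_{0,c-1}$. The two sets to be covered at step $c$ are thus disjoint, and we take disjoint saturated neighborhoods.

Choose a partition of unity $(\chi_{b,k})_k$ on $K_b$, constant on runs, with $\chi_{b,k}$ compactly supported in $O_{b,k}$. For each nonempty tower $(V,S)$ of the castle $(b,k)$, pick $z_V\in V$ and put $w(s)=(g_b(\tau^sz_V)-\eps)_+$ for $s\in S$. This weight changes by at most $\eps$ at each step, vanishes at both ends of $S$, and is within $2\eps$ of $g_b$ on each level.

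Let $S'\subseteq S$ be a maximal interval on which $w>0$. Its levels lie in $K_b$, so $f=\chi_{b,k}\circ\tau^s$ on $V$ does not depend on $s\in S'$, and $f$ extends continuously by zero. Take the tower $(\{f>0\},S')$ with function $f$, weight $w1_{S'}$, and color $k+1-b$. Its levels lie in $O_{b,k}$, so each of the $m+2$ colors is a castle. The terms belonging to a fixed $b$ sum to a function within $2\eps$ of $g_b$. This is the required product partition.
\end{proof}

\section{Rectangular covers and product partitions}\label{sec:rect}

We use \v Cech cohomology, with integer coefficients unless stated otherwise. Oscillations of vector-valued functions are measured coordinatewise.

\subsection{An obstruction in top degree}

Let $(J,\partial J)$ and $(Y,\partial Y)$ be compact polyhedral pairs. A cohomology class of $(J,\partial J)\times(Y,\partial Y)$ is \emph{decomposable} if it is a sum of cross products.

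Consider finitely many continuous functions $f_\rho\colon J\to[0,1]$ and $w_\rho\colon Y\to[0,1]$ with $\sum_\rho f_\rho(\xi)w_\rho(y)>0$ everywhere. Let $\mu(\xi,y)$ be the probability vector proportional to $(f_\rho(\xi)w_\rho(y))_\rho$. Its supports generate a simplicial complex $\cN$. The supports at points of $(\partial J\times Y)\cup(J\times\partial Y)$ generate a subcomplex $\partial\cN$. The family has \emph{multiplicity} $\dim(\cN)+1$, and it \emph{carries} the classes in $\mu^*H^*(\cN,\partial\cN)$.

\begin{lemma}\label{lem:top}
For every $d$ there is $\eps_d\in(0,1/2]$, depending only on $d$, with the following property. If such a family has multiplicity at most $d+1$ and $|\sum_\rho f_\rho(\xi)w_\rho(y)-1|\le\eps_d$ everywhere, then every class of degree $d$ that it carries is decomposable.
\end{lemma}

\begin{proof}
The group $H^d(\cN,\partial\cN)$ is generated by the classes of the $d$-simplices $\sigma\notin\partial\cN$. Fix one. The preimage of its interior is $U\times V$, where
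\[
U=\bigcap_{\rho\in\sigma}\{f_\rho>0\},\qquad V=\bigcap_{\rho\in\sigma}\{w_\rho>0\}.
\]
These sets miss $\partial J$ and $\partial Y$. Let $L\subseteq\R^\sigma$ be the hyperplane of vectors with sum zero, and $\Pi$ the orthogonal projection onto it. The pullback of $\sigma$ is the extension by zero of the class in $H^d_c(U\times V)$ defined by
\[
\Pi\bigl((f_\rho w_\rho)_{\rho\in\sigma}\bigr)\colon(\overline U,\overline U\setminus U)\times(\overline V,\overline V\setminus V)\to(L,L\setminus0).
\]
It suffices to show that this class is a cross product.

If the map has no zero, the class vanishes. Otherwise there is $(\xi_0,y_0)$ at which the $d+1$ products have a common value, which is at least $1/(2d+2)$. Put
\[
a_\rho(\xi)=\frac{f_\rho(\xi)}{f_\rho(\xi_0)}-1,\qquad b_\rho(y)=\frac{w_\rho(y)}{w_\rho(y_0)}-1 .
\]
The vectors $a$ and $b$ lie in $[-1,2d+1]^\sigma$. Up to a positive factor our map is $\Pi(a+b+ab)$, with the product taken coordinatewise. On $\overline U\times\overline V$ the coordinates of $a+b+ab$ sum to at most $4(d+1)\eps_d$ in absolute value. Outside $U\times V$, one of $a,b$ has a coordinate equal to $-1$.

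We claim that for small $\eps_d$ there is an orthogonal decomposition $L=L_1\oplus L_2$, with orthogonal projections $\Pi_1,\Pi_2$, such that the two segments
\[
\Pi(a+b+ab)\ \longrightarrow\ \Pi(a+b)\ \longrightarrow\ \Pi_1a+\Pi_2b
\]
avoid $0$ outside $U\times V$. Taking $y=y_0$ or $\xi=\xi_0$ then shows that $\Pi_1a$ and $\Pi_2b$ are maps of pairs to $(L_i,L_i\setminus0)$, and our class is the cross product of their classes.

If the claim fails, take counterexamples with $\eps_d\to0$. Pass to a subsequence along which $a(\overline U)$ and $b(\overline V)$ have Hausdorff limits $A$ and $B$. Both contain $0$, and $a+b+ab\in L$ for all $a\in A$, $b\in B$. Hence $A,B\subseteq L$ and $A\perp B$. Let $L_1$ be the span of $A$. Since the claim fails for this decomposition, we obtain in the limit $a\in A$, $b\in B$, and $t\in[0,1]$ with
\[
a+b+t\,ab=0
\]
and, say, $a_\rho=-1$ for some $\rho$. That coordinate reads $(1-t)b_\rho=1$, so $t<1$. The inner product with $a$ now gives
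\[
0=\sum_{\rho'}a_{\rho'}^2(1+tb_{\rho'})\ge(1-t)\|a\|_2^2>0,
\]
a contradiction.
\end{proof}

\subsection{A rectangular cover carrying a Tor class}

Let $\cK$ be the triangulation of $\R P^2$ with triangles
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246,
\]
with $\emptyset$ counted as a face. A subset of $\{1,\dots,6\}$ is a face exactly when its complement is not. Put
\[
P=\{x\in[0,1]^6:\supp x\in\cK\},\qquad\partial P=\{x\in P:\max_jx_j=1\}.
\]
Then $P$ is the cone over $\partial P\cong\R P^2$, so $H^*(P,\partial P)$ is $\Z/2$ in degree $3$ and zero otherwise. We set $x_0=x_7=0$, and $P_b=\{x\in P:x_b=0\}$ for $0\le b\le7$. Let $\Delta^5\subseteq\Delta^6\subseteq\Delta^7$ be the simplices spanned by $e_1,\dots,e_6$, by $e_1,\dots,e_7$, and by $e_0,\dots,e_7$.

\begin{defi}
Let $Y$ be compact and $h\colon P\times Y\to[0,1]^7$ continuous. An \emph{$(h,\eta)$-cover} is a finite cover of $P\times Y$ by rectangles $U\times V$, each with a \emph{role} $b\in\{0,\dots,7\}$, such that $U$ is a closed subset of $P_b$, $V$ is open, the sets $V$ of each role are pairwise disjoint, and $h(x,\cdot)$ oscillates by at most $\eta$ on $V$ for every $x\in U$.
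\end{defi}

The averaging in the next proof is the approximate agreement procedure of distributed computing; compare \cite{HS}.

\begin{lemma}\label{lem:Q}
For every $\eta>0$ there are a three-dimensional compact polyhedron $Q\subseteq\Delta^5$, with subpolyhedron $\partial Q=Q\cap\partial\Delta^5$, and a continuous map $h\colon P\times Q\to\Delta^5$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\supp q\notin\cK$ for all $q\in Q$, and $h_j(x,q)=0$ whenever $x_j=1$ or $q_j=0$;
\item the class $\vartheta\in H^5((P,\partial P)\times(Q,\partial Q))$ pulled back by $h$ from a generator of $H^5(\Delta^5,\partial\Delta^5)$ is not decomposable;
\item there is an $(h,\eta)$-cover with roles $1,\dots,6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_0$ be the set of $y\in\Delta^5$ for which $\{j:y_j=\max_iy_i\}\notin\cK$, and let $\partial Q_0=Q_0\cap\partial\Delta^5$. By the complementation property, $x'_j=1-y_j/\max_iy_i$ identifies $(Q_0,\partial Q_0)$ with $(P,\partial P)$. Let
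\[
\Lambda\colon(P,\partial P)\times(Q_0,\partial Q_0)\to(\Delta^5,\partial\Delta^5)
\]
send $(x,x')$ to the normalization of $((1-x_j)(1-x'_j))_j$. No two faces cover all six vertices, so the largest entry of this vector is $1$.

The set $D$ of $x'$ with $\supp x'\subsetneq\{4,5,6\}$ is a disk with boundary in $\partial Q_0$. Thus $P\times D$ is a relative $5$-cycle modulo $2$. Let $W$ be the set of interior points of $\Delta^5$ whose sixth coordinate exceeds all the others. A point of $P\times D$ can map to $W$ only if $\supp x\cup\supp x'=\{1,\dots,5\}$, which forces $\supp x=\{1,2,3\}$ and $\supp x'=\{4,5\}$. The preimage of $W$ is the corresponding open $5$-cube, and it maps homeomorphically onto $W$. So the class $\vartheta_0$ defined by $\Lambda$ is nonzero. By the K\"unneth formula it generates
\[
H^5((P,\partial P)\times(Q_0,\partial Q_0))\cong\operatorname{Tor}\bigl(H^3(P,\partial P),H^3(Q_0,\partial Q_0)\bigr)=\Z/2 .
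\]

\medskip
\noindent\textbf{Folding.}
The chromatic subdivision of a complex has a vertex $(v,\sigma)$ in the relative interior of $\sigma$ for each simplex $\sigma$ and each vertex $v$ of $\sigma$. Adjacent vertices have distinct first entries and nested second entries. It is a subdivision by \cite{Kozlov}.

Choose $k$ with $2(5/6)^k\le\eta$, and subdivide $\Delta^5$ in this way $k$ times. Label the vertices by $\lambda(e_j)=j$ and $\lambda(v,\sigma)=\lambda(v)$. This gives a simplicial map $\lambda$ from the subdivision to $\Delta^5$ that is injective on simplices and satisfies $\supp\lambda(q)\subseteq\supp q$. By Sperner's lemma, the number of $5$-simplices is odd. Put $Q=\lambda^{-1}(Q_0)$. Then $\supp q\notin\cK$ for $q\in Q$.

Each $5$-simplex contains a copy of $Q_0$. The sum of the fundamental chains of these copies modulo $2$ is a cycle of $(Q,\partial Q)$, because their boundaries cancel in pairs on interior $4$-simplices. It maps to the fundamental class of $(Q_0,\partial Q_0)$. Hence $\lambda^*$ is injective on $H^3(Q_0,\partial Q_0)=\Z/2$. By naturality of the K\"unneth sequence and left exactness of $\operatorname{Tor}(\Z/2,\cdot)$, the class $(\mathrm{id}\times\lambda)^*\vartheta_0$ is not decomposable.

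\medskip
\noindent\textbf{Averaging.}
For $\alpha\in\cK$ and each vertex $v$ with $\lambda(v)\notin\alpha$, define $h_v^\alpha\in\Delta^5$ recursively. Initially $h_v^\alpha=v$. After a subdivision, $h^\alpha_{(v,\sigma)}$ is the mean of the $h^\alpha_{v'}$ with $v'\in\sigma$ and $\lambda(v')\notin\alpha$. By induction, $\supp h_v^\alpha\subseteq\supp v\setminus\alpha$.

If $\sigma\subseteq\sigma'$, the means for $(v,\sigma)$ and $(v',\sigma')$ both give weight at least $1/6$ to $v$. The largest distance between values at adjacent vertices therefore shrinks by a factor of at most $5/6$ at each step. Let $q_v$ be the barycentric coordinates of $q\in Q$ in the last subdivision, and put
\[
h^\alpha(q)=\frac{\sum_{\lambda(v)\notin\alpha}q_vh_v^\alpha}{\sum_{\lambda(v)\notin\alpha}q_v},\qquad
h(x,q)=\int_0^1h^{\{j:\,x_j>u\}}(q)\,du .
\]
The denominator is positive because $\supp\lambda(q)\notin\cK$. The map $h$ is continuous and satisfies (i). So does $\Lambda\circ(\mathrm{id}\times\lambda)$. The two are thus linearly homotopic as maps of pairs, which gives (ii).

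For each vertex $v$, take the rectangle $P_{\lambda(v)}\times\{q\in Q:q_v>0\}$ with role $\lambda(v)$. These rectangles cover $P\times Q$, since $\supp\lambda(q)\not\subseteq\supp x$. If $q_v>0$ and $\lambda(v)\notin\alpha$, then $h^\alpha(q)$ is within $(5/6)^k$ of $h^\alpha_v$. This gives (iii).
\end{proof}

\subsection{Cones and colorings}

\begin{lemma}\label{lem:cone}
Suppose that $P\times Y$ has an $(h,\eta)$-cover that does not use the role $b'\in\{0,7\}$. Fix $v\in[0,1]^7$. Extend $h$ to the cone $(Y\times[0,1])/(Y\times\{1\})$ by $h'(x,y,u)=(1-u)h(x,y)+uv$. Then for every $\eta'>\eta$ there is an $(h',\eta')$-cover whose only new role is $b'$.
\end{lemma}

\begin{proof}
Assign the old roles cyclically to the points $i/l$, $0<i<l$, where $l$ is large. Let $U\times V$ have role $b$. Use the rectangles $U\times(V\times I)$ with role $b$, where $I$ runs over the components of $[0,1)$ minus the points assigned to $b$. Around each of these points choose a short open interval $I'$, and use $U\times(V\times I')$ with role $b'$. Finally use $P$ times a small neighborhood of the apex, with role $b'$. The intervals $I'$ and this neighborhood can be taken disjoint.
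\end{proof}

\begin{lemma}\label{lem:color}
Let $(D_b)_b$ be a finite family of unions of closed faces of $[0,1]^N$. Suppose that each point with $z$ zero coordinates lies in at most $z+k$ of them. Let $\gamma_1,\dots,\gamma_{N+k}\in(0,1)$ be distinct. Then there are compact sets $F_{b,c}$, $1\le c\le N+k$, such that $D_b=\bigcup_cF_{b,c}$, $F_{b,c}\cap F_{b',c}=\emptyset$ for $b\ne b'$, and no point of $F_{b,c}$ has a coordinate equal to $\gamma_c$.
\end{lemma}

\begin{proof}
Cut the cube into cells along the coordinate values $\gamma_c$. Call $c$ \emph{available} at a point if none of its coordinates is $\gamma_c$. We construct continuous maps $s_b$ from $D_b$ to the probability vectors on $\{1,\dots,N+k\}$ whose supports at each point are disjoint and available. The sets $F_{b,c}=\{(s_b)_c\ge1/(N+k)\}$ then have the required properties.

We proceed by induction over the skeleta. Consider an open cell of dimension $e$ with $z$ zero coordinates, contained in $r\ge1$ of the $D_b$. The number $a$ of indices available on it satisfies
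\[
a\ge N+k-(N-e-z)\ge e+r .
\]
On its boundary, the corresponding $r$ maps take values in the space of $r$-tuples of disjointly supported probability vectors on these $a$ indices. That space is nonempty and $(a-r-1)$-connected by \cite[Lemma~1]{BSS}, so the maps extend over the cell.
\end{proof}

\section{Minimal actions separating the two dimensions}\label{sec:gap}

\begin{thm}\label{thm:gap}
Let $n\ge8$ and $d=7n+14$. There is a free minimal $\Z^n$-action on a compact metrizable space $X$ with $\ftow(X,\Z^n)=d$ and $\ddiag(X,\Z^n)=d+1$.
\end{thm}

Such an $X$ is finite-dimensional by \eqref{eq:known}. We construct the action, and then prove the lower and upper bounds in Propositions~\ref{prop:low} and~\ref{prop:up}.

\subsection{A Toeplitz system}

Let $T=([0,1]^{n+1})^7$, with points $t=(t_1,\dots,t_7)$, and put
\[
J=P\times T\subseteq[0,1]^{d-1},\qquad \partial J=(\partial P\times T)\cup(P\times\partial T).
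\]
Let $J'$ be the set of $(x,t)\in J$ for which some block $t_j$ is zero. We apply Lemma~\ref{lem:color} to two families, whose indices we call roles. Both have $n+1$ \emph{outer} roles with $D_b=J'$. In addition they have the following \emph{inner} roles:
\begin{enumerate}[label=(\Roman*)]
\item eight roles $b=0,\dots,7$ with $D_b=P_b\times T$, so that $k=2$ is admissible;
\item six roles with $D_b=J$, so that $k=3$ is admissible, as every $x\in P$ has at least three zero coordinates.
\end{enumerate}
We obtain sets $F_{b,c}$ with $d+1$ and $d+2$ values of $c$, respectively. Choose $0<\eta\le1/32$ such that in both cases
\begin{equation}\label{eq:sep}
\dist_\infty(F_{b,c},F_{b',c})>40\eta\qquad(b\ne b').
\end{equation}
Take $Q$ and $h$ from Lemma~\ref{lem:Q} for $\eta/3$.

Let $Q'\subseteq\Delta^6$ be the cone over $Q$ with apex $e_7$. Since $n\ge8$, there is an embedding $\iota$ of $Q'$ in the unit sphere of $\R^{n-1}\times\{0\}$. As $Q'$ is a contractible polyhedron, there is a continuous map $\pi\colon S^{n-1}\to Q'$ with $\pi\iota=\mathrm{id}$. Define closed cones
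\[
C_j=\{ry:\ r\ge0,\ y\in S^{n-1},\ \pi(y)_j=0\},\qquad 1\le j\le7 .
\]
No point of $Q'$ has its support in $\cK$. By compactness there is $c_0\in(0,1)$ such that, for all $x\in P$ and $y\in\R^n$,
\begin{equation}\label{eq:cones}
x_j=0\ \text{ and }\ \dist(y,C_j)\ge2c_0|y|\quad\text{for some }j\in\{1,\dots,7\}.
\end{equation}

Call the cosets of $H=\Z^{n-1}\times\{0\}$ \emph{layers}. The \emph{order} of the layer through $g$ is the largest $k$ with $2^k\mid3g_n+1$. The \emph{centers} of this layer are its points whose first $n-1$ coordinates are divisible by $2^k$. The \emph{island} of a center $v$ is $\{v+y:y\in H,\ |y|\le k\}$. A site $v+y$ of the island is \emph{$j$-marked} if $\dist(y,C_j)\le\sqrt n$. In particular, centers are $j$-marked for all $j$. Let $m_j$ be the indicator function of the $j$-marked sites.

Choose a sequence $(\xi^k)_{k\ge0}$ that accumulates at every point of $J$. On the layers of order $k$, put $(x,t)=\xi^k$ and
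\begin{equation}\label{eq:array}
A(g)=\bigl(x,\ (\max\{m_j(g),x_j\}\,t_j)_{j=1}^7\bigr).
\end{equation}
Let $\Z_2$ denote the $2$-adic integers. Let
\[
z_*\in\Z_2^n\times\bigl(\{0,1\}^8\times[0,1]^{d-1}\bigr)^{\Z^n}
\]
have odometer coordinate $0$ and record at each site whether it is a center, its marks, and $A$. The group acts by translation on $\Z_2^n$ and by $(gz)(y)=z(y+g)$ on arrays. Let $X$ be the orbit closure of $z_*$.

The entries of order $k$ are $2^{k+1}\Z^n$-periodic, so $z_*$ is uniformly recurrent and $X$ is minimal. The action is free because the odometer is. We write $A_z$ for the last component of $z\in X$, and $\Omega$ for the zero-dimensional factor obtained by forgetting it.

For $z$ with odometer coordinate $o$, the order of the layer through $g$ is the $2$-adic valuation of $3(o_n+g_n)+1$, possibly infinite. Entries of order less than $k$ depend only on $o+g$ modulo $2^k$. By compactness, $A_z$ has the form \eqref{eq:array} on each layer, for some \emph{parameter} $(x,t)\in J$. Here $x$ is a continuous function of $z$. So is $t_j$, on the open set where $x_j>0$ or the layer has a $j$-marked site.

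Let $v_k$ be a center of order $k$ on the last coordinate axis. Then $v_k\to(0,\dots,0,-1/3)$ in $\Z_2^n$. If $\xi^k\to\xi$ along a subsequence, then $v_kz_*$ converges along it to a point $z_\xi\in X$. In $z_\xi$ the layer $H$ has parameter $\xi$, and $g\in H$ is $j$-marked exactly when $\dist(g,C_j)\le\sqrt n$. The other layers have finite order and do not depend on $\xi$. Thus $\xi\mapsto z_\xi$ is a continuous map $J\to X$.

\subsection{The lower bounds}

\begin{prop}\label{prop:low}
We have $\ftow(X,\Z^n)\ge d$ and $\ddiag(X,\Z^n)\ge d+1$.
\end{prop}

\begin{proof}
Let $E=\{-1,0,1\}^n$, and let $\cU$ be an open cover on whose members $A_z(0)$ oscillates by less than $1/10$. If either assertion fails, there are open towers $(V_i,S_i)$ with levels refining $\cU$, continuous $[0,1]$-valued functions $f_i$ vanishing off $V_i$, and $[0,1]$-valued weights $w_i$ with $E+\supp w_i\subseteq S_i$, such that $\sum_{i,s}w_i(s)\,s\cdot f_i$ is
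\begin{enumerate}[label=(\alph*)]
\item positive, and there are $d$ colors; or
\item within $\eps_d$ of $1$, and there are $d+1$ colors.
\end{enumerate}
For (a), take $f_i>0$ on $V_i$ and let $w_i$ be the indicator function of the $E$-interior. For (b), apply Proposition~\ref{prop:char} with $\eps=\eps_d/(d+2)$ and replace $w_i$ by $(w_i-\eps)_+$.

For $\rho=(i,e)$ with $e\in\Z^n$, put $f_\rho(\xi)=f_i(ez_\xi)$. Let $w_\rho$ be the multilinear interpolation to $\R^{n-1}\times\{0\}$ of the function $g\mapsto w_i(g-e)$ on $H$. Put $U_\rho=\{f_\rho>0\}$ and $V_\rho=\{w_\rho>0\}$, and discard $\rho$ if either is empty. The sets $V_\rho$ have uniformly bounded diameter.

If $y\in V_\rho$ and $g\in H$ is a vertex of a unit cube containing $y$, then all the points $gz_\xi$, $\xi\in U_\rho$, lie in the level $(g-e)V_i$. Hence $\sum_\rho f_\rho(\xi)w_\rho(y)$ still satisfies (a) or (b), with multiplicity in place of colors. By \eqref{eq:array} it also follows that $x$ oscillates by less than $1/10$ on $U_\rho$. Likewise $t_j$ oscillates by less than $1/2$ on $U_\rho$ whenever $V_\rho$ meets $C_j$ or $U_\rho$ meets $\{x_j=1\}$.

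Give $\rho$ a label $j(\rho)=j\in\{1,\dots,7\}$ for which $V_\rho$ misses $C_j$ and $U_\rho$ misses $\{x_j=1\}$. If there is none, give it the label $0$. Then $t$ oscillates by less than $1/2$ on $U_\rho$ when $j(\rho)=0$. By \eqref{eq:cones}, for large $R$ no $V_\rho$ with label $0$ meets the sphere of radius $R$.

Put $(Y,\partial Y)=(Q,\partial Q)\times([0,1]^2,\partial[0,1]^2)$. Pull the $w_\rho$ back to $Y$ along
\[
(q,u,r)\longmapsto Rr\,\iota\bigl((1-u)q+ue_7\bigr).
\]
Only finitely many remain nonzero. Let $\mu$ and $(\cN,\partial\cN)$ be as in Section~\ref{sec:rect}. Let $t^*$ be the midpoint of $T$. Let $t^\rho$ be the $T$-coordinate of a point of $U_\rho$ if $j(\rho)=0$, and $t^\rho=t^*$ otherwise. Define two maps $J\times Y\to\Delta^7\times T$ by
\begin{align*}
\Psi&=\sum_\rho\mu_\rho\,(e_{j(\rho)},t^\rho),\\
\Psi'&=\bigl((1-r)e_0+rue_7+r(1-u)h(x,q),\ t\bigr).
\end{align*}
The target has dimension $d$. Let $o$ be its point (barycenter, $t^*$).

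Suppose that $x\in\partial P$ or $(q,u,r)\in\partial Y$. Then some label $j$ is absent from $\supp\mu$, and the $j$-th coordinate of $\Psi'$ is zero. Indeed, take $j$ with $x_j=1$ or $q_j=0$; or take $j=7$ if $ur=0$, $j=1$ if $u=1$, and $j=0$ if $r=1$.

Suppose instead that some coordinate of $t$ is $0$ or $1$. In that coordinate, $t^\rho-t^*$ has the same strict sign as $t-t^*$ for every $\rho\in\supp\mu$ with label $0$. Moreover, a convex combination whose first component is the barycenter must give label $0$ positive weight.

These two observations show that the affine map on $\cN$ defining $\Psi$ omits $o$ on $\partial\cN$. So the family carries the pullback under $\Psi$ of the local orientation class at $o$. They also show that $o$ is avoided on the boundary when we move first the second and then the first component of $\Psi$ linearly to that of $\Psi'$. The carried class is therefore
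\[
\pm\,\vartheta\times[T]\times[\,[0,1]^2\,]\in H^d((J,\partial J)\times(Y,\partial Y)).
\]
Cross product with the relative fundamental class of a cube is an isomorphism. By Lemma~\ref{lem:Q}(ii), this class is not decomposable, and in particular it is not zero. This is impossible in case (a), where $\dim(\cN)<d$. In case (b) it contradicts Lemma~\ref{lem:top}.
\end{proof}

\subsection{The upper bounds}

\begin{prop}\label{prop:up}
We have $\ftow(X,\Z^n)\le d$ and $\ddiag(X,\Z^n)\le d+1$.
\end{prop}

We treat the families (I) and (II) together. We first cover $X$ by towers with roles, and construct a map $Z\colon X\to J$ that is almost constant on their columns. Pulling back the sets $F_{b,c}$ under $Z$ then turns roles into colors and makes the levels small.

\begin{proof}
Fix a finite set $E\subseteq\Z^n$ and $\delta\in(0,1)$. We choose a power $\ell$ of two, a radius $R$, and an integer $k_0$, in this order, each sufficiently large. Call a layer \emph{high} if its order is at least $k_0$. We require that distinct high layers, and distinct islands in high layers, be more than $20R$ apart. In this proof, centers and marks always mean those in high layers.

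\medskip
\noindent\textbf{A slowly varying map.}
Let $\mathbb D$ be the closed unit ball of $\R^n$. Define $h^1\colon P\times\mathbb D\to[0,1]^7$ by
\[
h^1(x,ry)=r\bigl((1-u)h(x,q)+ue_7\bigr),\qquad |y|=1,\quad\pi(y)=(1-u)q+ue_7 .
\]
Its $j$-th coordinate vanishes where $x_j=1$ and on $P\times(C_j\cap\mathbb D)$.

In case (I), apply Lemma~\ref{lem:cone} to $Q$, pull back by $\pi$, and apply the lemma again. This gives an $(h^1,\eta)$-cover of $P\times\mathbb D$ with roles $0,\dots,7$. In case (II), note that $h^1$ factors in its second variable through the cone over $Q'$, a five-dimensional polyhedron. So $\mathbb D$ is covered by six families of disjoint open sets $V$ on which every $h^1(x,\cdot)$ oscillates by at most $\eta$. We use the rectangles $P\times V$ with these six roles. Neither cover depends on the parameters chosen above.

For $z\in X$ put
\begin{align*}
r(z)&=\min\{2,R^{-1}\dist(0,\text{centers of }z)\},\\
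d_j(z)&=\min\{1,R^{-1}\dist(0,j\text{-marked sites of }z)\}.
\end{align*}
If $r(z)<2$, let $-Ry(z)$ be the nearest center. These data are locally constant. When $r(z)\ge1$, define
\[
h^2_j(x,z)=\frac{(1-x_j)d_j(z)}{\sum_{i=1}^7(1-x_i)d_i(z)} .
\]
The denominator is at least $c_0$. It suffices to check this on the orbit of $z_*$. If no high island comes within $R$ of $0$, then all $d_i$ equal $1$. Otherwise exactly one does, and its center $v$ satisfies $|v|\ge R$. Then \eqref{eq:cones} with $y=-v$ gives $j$ with $x_j=0$ and $d_j\ge c_0$, provided $c_0R\ge\sqrt n$. Put
\[
\hat h(x,z)=\begin{cases}h^1(x,y(z)),&r\le1,\\ (2-r)\,h^1(x,y(z)/r)+(r-1)\,h^2(x,z),&1\le r<2,\\ h^2(x,z),&r=2,\end{cases}
\]
where $r=r(z)$. For large $R$ this map has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\sum_j\hat h_j=\min\{r,1\}$, and $\hat h_j=0$ if $x_j=1$;
\item $\hat h_j\le\eta$ if $0$ is $j$-marked;
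\item $\hat h_j\ge1/7$ if $x_j=0$ and there is no $j$-marked site within $2R$ of $0$;
\item for fixed $g$, we have $\sup_{x,z}\|\hat h(x,gz)-\hat h(x,z)\|_\infty\to0$ as $R\to\infty$.
\end{enumerate}
In (b) we have $d_j=0$, and $y(z)$, if defined, is within $\sqrt n/R$ of $C_j$. In (c) we have $r=2$ and $d_j=1$. Property (d) follows from uniform continuity, since $r$, $y$, and the $d_j$ change by at most $|g|/R$.

Let $\theta\colon[0,1]\to[0,1]$ be $1$ on $[0,1/16]$, zero on $[1/8,1]$, and linear in between. Put $p(s)=\dist(s/\delta,2\Z)$ and $\bar s=\min\{s/\delta,1\}$, and apply both operations to vectors coordinatewise. They preserve $P$. Let
\[
\kappa(z)=\min\bigl\{1,\,(2-R^{-1}\dist(0,\text{high layers of }z))_+\bigr\}.
\]
If a high layer with parameter $(x,t)$ lies within $4R$ of $0$, put
\[
Z(z)=\kappa(z)\Bigl(p(x),\ \bigl(\theta(\hat h_j(\bar x,z))\,p(t_j)\bigr)_{j=1}^7\Bigr)\in J .
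\]
Otherwise put $Z(z)=0$. By (c), the factor $\theta(\hat h_j)$ vanishes wherever $t_j$ is not determined by $z$. Hence $Z$ is well defined and continuous.

\medskip
\noindent\textbf{Towers with roles.}
Each rectangle $U\times V$ of the cover of $P\times\mathbb D$ gives an \emph{inner} tower of the same role, with levels
\[
\{z:\ -g\text{ is a center of }z,\ \bar x\in U\},\qquad g\in\Z^n\cap RV .
\]
We index it so that its base is one of these levels. For $0\le i\le n$, the \emph{outer} tower with the $i$-th outer role has shape $\{0,\dots,\ell-1\}^n$. Its base consists of the $z$ with $r(z)\ge7/8$ whose odometer coordinate is $i\lfloor\ell/(n+1)\rfloor(1,\dots,1)$ modulo $\ell$. All bases are compact, and in case (II) they are clopen. The towers of each role form a castle.

This family is $E$-Lebesgue. For large $\ell$, each coordinate of a site is near a face of at most one of the $n+1$ shifted cube tilings. So for large $R$, the outer towers serve all $z$ with $r(z)\ge15/16$. The inner towers serve all other $z$, because the finitely many open covers $\{V:\bar x\in U\}$ of $\mathbb D$ have a common Lebesgue number.

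If $(B,S)$ has role $b$, then $Z(B)\subseteq D_b$. For inner roles in case (I), this holds because $\bar x\in P_b$ implies $p(x)\in P_b$. For outer roles, (a) gives $j$ with $\hat h_j\ge1/8$, and the $j$-th block of $Z$ vanishes. Moreover, on every column on which $\kappa$ is not identically zero, $\hat h(\bar x,\cdot)$ oscillates by at most $\eta$ and $Z$ by at most $20\eta$. For inner towers this follows from the choice of the cover and from $\kappa=1$. For outer towers it follows from (d).

\medskip
\noindent\textbf{Colors and small levels.}
Cut the bases by a clopen partition pulled back from $\Omega$. We may do this so that on each base the odometer coordinate modulo $2^{k_0}$ and the marks at the sites of the shape are constant, and so that all levels have arbitrarily small images in $\Omega$. For a tower $(B,S)$ of role $b$, give the color $c$ to
\[
\bigl(B\cap Z^{-1}(F_{b,c}),\,S\bigr).
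\]
These bases cover $B$. By \eqref{eq:sep} and the bound on the oscillation of $Z$, each color is a castle.

We claim that such a base $B'$ splits into finitely many disjoint compact sets on which $A_z(s)$ oscillates by at most $4\delta$ for all $s\in S$. If $s$ is not in a high layer, then $A_z(s)$ is constant on $B'$. If $S$ meets a high layer, then that layer is unique and $\kappa=1$ on $B'$. Hence no coordinate of $p(x)$ equals $\gamma_c$. The solutions of $p=\gamma_c$ cut $[0,1]$ into intervals of length at most $2\delta$. So $B'$ splits into compact sets on which $x$ oscillates by at most $2\delta$.

On one of these sets, call $j$ \emph{active} if $x_j\ge\delta$ throughout or $S$ contains a $j$-marked site. For active $j$, (a) and (b) give $\hat h_j(\bar x,z)\le2\eta\le1/16$. The $j$-th block of $Z$ is then $p(t_j)$, and a further splitting makes $t_j$ oscillate by at most $2\delta$. For inactive $j$ we have $x_j\le3\delta$, and the $j$-th block of $A_z(s)$ is $x_jt_j$ at every high site $s\in S$. This proves the claim.

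Now let an open cover $\cU$ and a finite set $E_0\ni0$ be given. Choose a finite set $E_1\ni0$ and $\delta$ such that a set lies in a member of $\cU$ whenever its image in $\Omega$ is small enough and $A_z(g)$ oscillates on it by at most $4\delta$ for all $g\in E_1$. Run the construction with $E=E_0+E_1$, and replace every shape by its $E_1$-interior. The resulting family is $E_0$-Lebesgue, and its compact levels refine $\cU$. Slight open enlargements of the bases preserve this and keep each color a castle. In case (I), this proves $\ftow(X,\Z^n)\le d$.

\medskip
\noindent\textbf{Weights.}
In case (II), take $E_0=\{-M,\dots,M\}^n$. Consider the clopen towers $(B,S)$ before coloring, with the reduced shapes. Put $\nu_S(s)=\dist_\infty(s,\Z^n\setminus S)$, and let $\nu(z)$ be the sum of $\nu_S(s)$ over the levels $sB$ containing $z$. There are at most $n+7$ such levels. The function $\nu$ is locally constant and satisfies
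\[
\nu\ge M,\qquad|\nu(gz)-\nu(z)|\le2(n+7)\|g\|_\infty .
\]
Cut the bases so that $\nu$ is constant on levels. For any $z\in B$, put $w(s)=\nu_S(s)/\nu(sz)$. Then $|w(s+g)-w(s)|\le(2n+15)\|g\|_\infty/M$.

Choose a partition of unity on each $B$ subordinate to its colored open pieces, and give each piece the weight $w$. The sum of all the terms $w(s)\,s\cdot f$ is exactly $1$. As $M$ and $\cU$ are arbitrary, we obtain product partitions with $d+2$ colors for all data. Proposition~\ref{prop:char} gives $\ddiag(X,\Z^n)\le d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The action constructed above is free and minimal, and Propositions~\ref{prop:low} and~\ref{prop:up} determine both of its dimensions.
\end{proof}

\end{document}
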